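# Iterative soft-thresholding: exact form of the error, and loss of norm convergence for vanishing weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bredies and Lorenz proved that iterative soft-thresholding in $\ell^2$ converges linearly under an injectivity or a strict sparsity hypothesis. Garrigos, Rosasco and Villa removed both hypotheses. We replace the linear upper bound by an identity: for every constant admissible step size, the error is eventually a finite sum of geometric sequences. The sign pattern becomes constant for steps at most $1/\|K\|^2$, even variable ones, and has period at most two for larger constant steps. No injectivity, uniqueness or nondegeneracy is needed, and the usual lower bound on the weights is relaxed. Some condition on the weights is necessary: for weights such as $k^{-\gamma}$ or $2^{-k}$, even norm convergence can fail, with only four measurements. The same construction disproves the Bauschke–Borwein conjecture on alternating projections between a lattice cone and a subspace of finite codimension.

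## 1. Known and new results

All spaces are real. Let $K\ne0$ be a bounded operator from $\ell^2$ to a Hilbert space $\mathcal H$, let $L=\|K\|^2$, $f\in\mathcal H$ and $\alpha_k\ge0$. Iterative soft-thresholding minimizes
$$F(u)=\tfrac12\|Ku-f\|^2+\sum_k\alpha_k|u_k|$$
by the iteration
$$u^{n+1}=S_{s_n\alpha}\big(u^n-s_nK^*(Ku^n-f)\big),\qquad 0<\underline s\le s_n\le\overline s<2/L,\tag{1}$$
where $(S_\alpha y)_k=\operatorname{sgn}(y_k)(|y_k|-\alpha_k)_+$.

If $\bar u$ is a minimizer, then $w=K^*(f-K\bar u)$ does not depend on $\bar u$, and $|w_k|\le\alpha_k$. The set $E=\{k:|w_k|=\alpha_k\}$ is the *extended support*. The minimizer has a *strict sparsity pattern* if $\operatorname{supp}\bar u=E$.

### Previous results

The following results assume $\inf_k\alpha_k>0$.

* Daubechies, Defrise and De Mol [10] proved norm convergence to a minimizer $u^*$.
* Bredies and Lorenz [8] proved $\|u^n-u^*\|=O(\lambda^n)$ for some $\lambda<1$, if $K$ is injective on finitely supported vectors or $u^*$ has a strict sparsity pattern.
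* Garrigos, Rosasco and Villa [12] proved linear convergence for constant steps with neither hypothesis. For finite dimensions see [6], and see [5] for Q-linear convergence.
* Under strict sparsity, the sign pattern freezes and (1) becomes a linear recursion, which determines the rate [8, 14, 16, 18]. Without strict sparsity, the known identification result is that eventually $\operatorname{supp}u^*\subset\operatorname{supp}u^n\subset E$ [12, 14]. This leaves open how the iterates move among the intermediate supports. Recent work on degenerate problems likewise identifies a union of manifolds [11].

### New results

We replace $\inf_k\alpha_k>0$ by the following weaker condition, in which $e_k$ is the $k$-th unit vector.

**(G)** *$F$ has a minimizer, and there is $c>0$ such that $\alpha_k-|w_k|\ge c\,(\|Ke_k\|+|u^0_k|)$ for all but finitely many $k$.*

If $\inf_k\alpha_k>0$, then (G) holds for all $K,f,u^0$, because $F$ is coercive and $w_k\to0$.

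Condition (G) also allows $\alpha_k\to0$. For example, suppose a minimizer exists, $\alpha_k>0$, $Ke_k/\alpha_k\to0$ weakly, and $u_k^0=O(\alpha_k)$. Then $w_k=o(\alpha_k)$ and $\|Ke_k\|=O(\alpha_k)$, so (G) holds.

**Theorem 1.** *Assume (G).*

**(a)** *The iterates (1) converge to a minimizer $u^*$, and $\|u^n-u^*\|=O(\lambda^n)$ for some $\lambda<1$.*

**(b)** *Suppose $s_n\le1/L$ for all $n$. Then there are $N$, $m\ge0$, numbers $0<\mu_1<\dots<\mu_m\le L$ and nonzero finitely supported vectors $v_i$ such that*
$$u^n=u^*+\sum_{i=1}^m\Big(\prod_{j=N}^{n-1}(1-s_j\mu_i)\Big)v_i\qquad(n\ge N).$$
*The sign pattern $(\operatorname{sgn}u^n_k)_k$ is eventually constant.*

**(c)** *Suppose $s_n=s\in(0,2/L)$. Then there are $N$, $m\ge0$, numbers $1>\lambda_1>\dots>\lambda_m>0$ and nonzero finitely supported vectors $v_{i,0},v_{i,1}$ such that*
$$u^n=u^*+\sum_{i=1}^m\lambda_i^n\,v_{i,\,n\bmod2}\qquad(n\ge N).$$
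*The sign pattern eventually has period one or two. If $m\ge1$, the ratio $\|u^{n+1}-u^*\|/\|u^n-u^*\|$ is eventually nondecreasing, with limit $\lambda_1$.*

*Each $\mu_i$ is an eigenvalue of a finite principal submatrix of $K^*K$. Each $\lambda_i$ is a singular value of a finite submatrix of $I-sK^*K$. These submatrices have all their indices in $E$.*

The case $m=0$ is finite termination. Part (a) contains the linear convergence theorems for (1) in [8] and [12]. Parts (b) and (c) are the main improvement. To my knowledge they are new even in finite dimensions.

**The threshold $1/L$ is sharp.** Given $s\in(1/L,2/L)$, put $a=sL-1$. On two coordinates take $\alpha_k=1$ and
$$K^*K=\frac1s\begin{pmatrix}1&-a\\-a&1\end{pmatrix},\qquad K^*f=(1,1).$$
Then $\|K\|^2=L$, and the orbit of $e_1$ is $e_1,\ ae_2,\ a^2e_1,\dots$. Its sign pattern has period two.

The second theorem shows that (G) cannot be dropped, even for norm convergence, and even if both alternative hypotheses of Bredies and Lorenz hold.

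**Theorem 2.** *Let $\alpha_k>0$, $\alpha_k\to0$ and $\inf_k\alpha_{k+1}/\alpha_k>0$. Let $0<\eta<1$. There are $K:\ell^2\to\mathbb R^4$ with $\|K\|<1$, data $f$, and a unit coordinate vector $u^0$ such that:*

* *$0$ is the unique minimizer of $F$, and it has a strict sparsity pattern;*
* *the iterates (1) with $s_n=1$ converge weakly to $0$, but $\|u^n\|\ge1-\eta$ for all $n$.*

*The same holds with an injective compact operator in place of the finite-rank one.*

Hundal [15] showed that alternating projections need not converge in norm, using a specially constructed cone; see [4] for recent variants. For the positive cone of a Hilbert lattice, Bauschke and Borwein [3] proved norm convergence when the other set is a closed hyperplane meeting the cone. The same was conjectured for closed affine subspaces of any finite codimension; see [7]. Partial results appear in [2], and the question is listed as open in [1]. Our construction gives a negative answer.

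**Theorem 3.** *Let $0<\eta<1$. There are a closed subspace $Z\subset\ell^2$ of codimension three with $Z\cap\ell^2_+=\{0\}$, and a unit vector $u^0$, such that $\|(P_{\ell^2_+}P_Z)^nu^0\|\ge1-\eta$ for all $n$. Thus the alternating projections converge weakly to $0$ but not in norm.*

We do not bound $N$ in Theorem 1. For variable steps exceeding $1/L$ we prove only (a). Codimension two in Theorem 3 is left open.

We use the following standard facts about the forward–backward method with steps as in (1) [8, 9]. Proximal maps are nonexpansive. The fixed points of each step are exactly the minimizers. If a minimizer exists, the iterates converge weakly to one; this includes alternating projections. Finally,
$$F(u^{n+1})\le F(u^n)-\Big(\frac1{s_n}-\frac L2\Big)\|u^{n+1}-u^n\|^2.\tag{2}$$

## 2. Projected linear recursions in finite dimensions

Near its limit, (1) will turn out to be a linear map followed by projection onto a cone. For such recursions we extract a leading geometric term and show that the remainder satisfies a recursion of the same type.

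A *coordinate cone* in $\mathbb R^d$ is a product $C=\prod_k C^{(k)}$ with each factor one of $\mathbb R,\mathbb R_+,\mathbb R_-,\{0\}$. The projection $P_C$ keeps $y_k$ if $y_k\in C^{(k)}$ and replaces it by $0$ otherwise. It is positively homogeneous and has the following properties, each checked coordinatewise.

* **(P1)** $\langle y,P_Cy\rangle=\|P_Cy\|^2$, and $\langle x,y\rangle\le\langle x,P_Cy\rangle$ for $x\in C$.
* **(P2)** $(P_Cy)_k=y_k$ whenever $(P_Cy)_k\ne0$.
* **(P3)** If $|z_k|\le|y_k|$ for all $k$ with $y_k\ne0$, then $P_C(y+z)=P_Cy+P_{C'}z$. Here $C'$ is a coordinate cone depending only on $C$ and the sign pattern of $y$.

In (P3), the $k$-th factor of $C'$ is $C^{(k)}$ if $y_k=0$, is $\mathbb R$ if $0\ne y_k\in C^{(k)}$, and is $\{0\}$ otherwise.

The first lemma is an elementary form of the error-bound argument of Luo and Tseng [17]. We need it for indefinite matrices.

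**Lemma 4.** *Let $H$ be symmetric, $C$ a coordinate cone, $y_0\in C$, and $y_{n+1}=P_C(y_n-t_nHy_n)$ with $\inf t_n>0$. Put $\Delta_n=y_{n+1}-y_n$. Suppose that for some $\delta>0$ and all $n$,*
$$h_n:=\langle Hy_n,y_n\rangle\ge0,\qquad\langle H\Delta_n,\Delta_n\rangle\le(2/t_n-\delta)\|\Delta_n\|^2.$$
*Then $y_n=v+O(\vartheta^n)$ for some $v\in C$ and $0<\vartheta<1$.*

*Proof.* The projection inequality gives $\langle Hy_n,\Delta_n\rangle\le-\|\Delta_n\|^2/t_n$. Hence
$$h_n-h_{n+1}\ge\delta\|\Delta_n\|^2.$$

Choose $\kappa>0$ so that every positive eigenvalue of every principal submatrix $H_{JJ}$ is at least $1/\kappa$. If $y$ has support $J$, diagonalizing $H_{JJ}$ gives $\langle Hy,y\rangle\le\kappa\|(Hy)_J\|^2$.

For $J=\operatorname{supp}y_{n+1}$, (P2) gives $(Hy_{n+1})_J=(H\Delta_n-\Delta_n/t_n)_J$. Thus, for a constant $\kappa'$,
$$h_{n+1}\le\kappa(\|H\|+1/t_n)^2\|\Delta_n\|^2\le\kappa'(h_n-h_{n+1}).$$
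So $h_n$ decays geometrically, and so does $\|\Delta_n\|^2\le h_n/\delta$. ∎

The period two in the next result is reminiscent of the theorem of Goles and Olivos [13] on symmetric threshold networks.

**Proposition 5.** *Let $A$ be symmetric, and let $C_n$ be coordinate cones with $C_{n+2}=C_n$. Suppose $x_{n+1}=P_{C_{n+1}}Ax_n$ for large $n$. Then, for large $n$,*
$$x_n=\sum_{i=1}^m\lambda_i^nv_{i,\,n\bmod2},$$
*where $m\ge0$, the vectors are nonzero, and $\lambda_1>\dots>\lambda_m>0$ are singular values of submatrices of $A$. If $m\ge1$, then $\|x_{n+1}\|/\|x_n\|$ is eventually nondecreasing with limit $\lambda_1$.*

*Proof.* If $x_n$ is eventually zero, take $m=0$. Otherwise, after discarding finitely many terms, the recursion holds and $0\ne x_n\in C_n$ for all $n$.

*The rate.* Since $x_n\in C_{n+2}$, (P1) gives
$$\|x_{n+1}\|^2=\langle Ax_n,x_{n+1}\rangle=\langle x_n,Ax_{n+1}\rangle\le\langle x_n,x_{n+2}\rangle\le\|x_n\|\|x_{n+2}\|.$$
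So $\|x_{n+1}\|/\|x_n\|$ is nondecreasing, with a limit $\lambda\in(0,\|A\|]$. Put $y_n=\lambda^{-n}x_n$ and $B=A/\lambda$. Then $y_{n+1}=P_{C_{n+1}}By_n$, the norms $\|y_n\|$ are nonincreasing, and $\|y_n\|^{1/n}\to1$.

*The leading term.* Let $Y_n=(y_n,y_{n+1})$ for even $n$ and $Y_n=(y_{n+1},y_n)$ for odd $n$. Put
$$H=\begin{pmatrix}I&-B\\-B&I\end{pmatrix}.$$
Then $Y_{n+1}=P_{C_0\times C_1}(Y_n-HY_n)$, and by (P1),
$$\langle HY_n,Y_n\rangle=\|y_n\|^2-\|y_{n+1}\|^2\ge0.$$
Only one of the two blocks changes in each step, so the increments satisfy $\langle H\Delta_n,\Delta_n\rangle=\|\Delta_n\|^2$. Lemma 4, with $t_n=\delta=1$, gives
$$y_n=v_n+O(\vartheta^n),\qquad v_{n+2}=v_n.$$
Both $v_0$ and $v_1$ are nonzero, because $\|y_n\|^{1/n}\to1$.

In the limit, $\lambda v_{n+1}=P_{C_{n+1}}Av_n$. Let $J_0,J_1$ be the supports of $v_0,v_1$. By (P2), the restrictions of $v_0,v_1$ to their supports form a pair of singular vectors of $A_{J_1J_0}$, with singular value $\lambda$.

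*The remainder.* Put $z_n=x_n-\lambda^nv_n=O((\vartheta\lambda)^n)$. For large $n$, (P3) applies to $Ax_n=\lambda^nAv_n+Az_n$ and yields
$$z_{n+1}=P_{C'_{n+1}}Az_n,\qquad C'_{n+2}=C'_n.$$
So $(z_n)$ satisfies the hypothesis of the proposition with the same matrix $A$. If it is not eventually zero, its rate is at most $\vartheta\lambda<\lambda$, and we repeat the argument. The submatrices of $A$ have only finitely many singular values, so the process stops. ∎

**Proposition 6.** *Let $Q$ be symmetric with $0\preceq Q\preceq LI$, let $C$ be a coordinate cone, and let $0<\underline s\le s_n\le1/L$. Suppose $x_{n+1}=P_C(I-s_nQ)x_n$ for large $n$. Then, for some $N$ and all $n\ge N$,*
$$x_n=\sum_{i=1}^m\Big(\prod_{j=N}^{n-1}(1-s_j\mu_i)\Big)v_i.$$
*Here $m\ge0$, $v_i\ne0$, all factors are positive, and $\mu_1<\dots<\mu_m$ are eigenvalues of principal submatrices of $Q$.*

*Proof.* As before, assume that the recursion holds and $0\ne x_n\in C$ for all $n$. Put $A_n=I-s_nQ\succeq0$ and $R_n=\langle Qx_n,x_n\rangle/\|x_n\|^2$.

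*The rate.* By (P1), $\langle A_nx_n,x_n\rangle\le\|x_n\|\|x_{n+1}\|$. By (P1) and the Cauchy–Schwarz inequality for $A_n$,
$$\|x_{n+1}\|^4=\langle A_nx_n,x_{n+1}\rangle^2\le\langle A_nx_n,x_n\rangle\langle A_nx_{n+1},x_{n+1}\rangle.$$
Together these give
$$1-s_nR_n\le\frac{\|x_{n+1}\|}{\|x_n\|}\le1-s_nR_{n+1}.\tag{3}$$
Hence $R_n$ decreases to some $\mu\in[0,L]$. If $\mu=L$, then $Qx_n=Lx_n$ and $x_{n+1}=(1-s_nL)x_n$ for all $n$, and we are done.

*The leading term.* Let $\mu<L$, so that $1-s_n\mu\ge1-\mu/L>0$. Put
$$p_n=\prod_{j<n}(1-s_j\mu),\qquad y_n=\frac{x_n}{p_n},\qquad H=Q-\mu I,\qquad t_n=\frac{s_n}{1-s_n\mu}.$$
Then $y_{n+1}=P_C(y_n-t_nHy_n)$, $\langle Hy_n,y_n\rangle\ge0$, and $\underline s\le t_n\le1/(L-\mu)$. Lemma 4, with $\delta=L-\mu$, gives $y_n=v+O(\vartheta^n)$. By (3), $\|y_{n+1}\|/\|y_n\|\to1$, so $v\ne0$.

Let $J=\operatorname{supp}v$. By (P2), for large $n$ we have $t_n(Hy_n)_J=(y_n-y_{n+1})_J\to0$. Thus $(Hv)_J=0$, and $\mu$ is an eigenvalue of $Q_{JJ}$.

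Since $v$ and $Hv$ have disjoint supports, $P_C(v-t_nHv)=v+t_nP_C(-Hv)$. The left side differs from $y_{n+1}$ by $o(1)$, so $P_C(-Hv)=0$. Therefore
$$P_CA_nv=(1-s_n\mu)v.$$

*The remainder.* By disjointness of the supports, the sign pattern of $A_nv=(1-s_n\mu)v-s_nHv$ does not depend on $n$, and its nonzero entries are bounded away from zero. So (P3) shows that $z_n=x_n-p_nv=o(p_n)$ satisfies $z_{n+1}=P_{C'}A_nz_n$ for large $n$, with a fixed coordinate cone $C'$.

If $(z_n)$ is not eventually zero, we repeat the argument. The new limit $\mu'$ exceeds $\mu$, since otherwise the leading term of $z_n$ would not be $o(p_n)$. Only finitely many eigenvalues are available, so the process stops. All factors are positive, so the vectors can be rescaled to make the products start at a common index $N$. ∎

## 3. Proof of Theorem 1

**Step 1: only finitely many coordinates survive.** This adapts the identification idea of [12, 14] to condition (G). Fix a minimizer $\bar u$ and put $r_n=K(u^n-\bar u)$. Then
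$$\|u^{n+1}-\bar u\|^2\le\|(I-s_nK^*K)(u^n-\bar u)\|^2\le\|u^n-\bar u\|^2-s_n(2-s_nL)\|r_n\|^2.\tag{4}$$
So $(u^n)$ is bounded and $r_n\to0$.

Let $J$ be the finite exceptional set in (G), and put $b_k=\|Ke_k\|+|u_k^0|$. Since $u^{n+1}=S_{s_n\alpha}(u^n+s_nw-s_nK^*r_n)$, we have
$$|u_k^{n+1}|\le\big(|u_k^n|+s_nb_k(\|r_n\|-c)\big)_+\qquad(k\notin J).$$
By induction $|u_k^n|\le b_k\tau_n$, where $\tau_0=1$ and $\tau_{n+1}=(\tau_n+s_n(\|r_n\|-c))_+$. As $r_n\to0$ and $s_n\ge\underline s$, the sequence $\tau_n$ is eventually zero. Hence $\operatorname{supp}u^n\subset J$ for large $n$.

**Step 2: convergence.** Now $F(u^n)$ is eventually finite, so (2) gives $u^{n+1}-u^n\to0$. Along a subsequence, $u^n\to u^*$ and $s_n\to s>0$. Then $u^*$ is a fixed point of the step with size $s$, hence a minimizer. By (4) with $\bar u=u^*$, the whole sequence converges to $u^*$.

**Step 3: reduction to a cone.** For large $n$, regard $x_n=u^n-u^*$ as a vector in $\mathbb R^J$. Let $Q=(K^*K)_{JJ}$ and $\xi_n=(I-s_nQ)x_n\to0$. On $J$,
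$$x_{n+1}=S_{s_n\alpha}(u^*+s_nw+\xi_n)-u^*.$$
Recall that $w_k=\alpha_k\operatorname{sgn}u_k^*$ when $u_k^*\ne0$. Since $s_n\ge\underline s$, for large $n$ the right side equals $P_C\xi_n$, where
$$C^{(k)}=\begin{cases}\mathbb R&\text{if }u_k^*\ne0\text{ or }\alpha_k=0,\\ \mathbb R_\pm&\text{if }u_k^*=0\text{ and }w_k=\pm\alpha_k\ne0,\\ \{0\}&\text{if }|w_k|<\alpha_k.\end{cases}$$
Coordinates of the last kind eventually vanish and can be deleted. So we may assume $J\subset E$.

**Step 4: conclusion.** Lemma 4, with $H=Q$, $t_n=s_n$ and $\delta=2/\overline s-L$, gives (a). Propositions 6 and 5 give the formulas in (b) and (c), and the statement about the ratio. Since $x_n\to0$, we have $\mu_1>0$ and $\lambda_1<1$.

In each coordinate, the first nonzero term of the formula eventually dominates the later ones. In (c) this is applied separately to even and odd $n$. The statements about signs follow. ∎

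## 4. An approximate orbit that does not converge

The notation of this section is independent of Sections 2 and 3.

Following Hundal's idea [15], we rotate a vector through an orthonormal sequence in small angular steps, with a small total loss of norm. Here the rotation must be produced by coordinatewise constraints and three linear forms. Each intermediate direction gets an auxiliary coordinate of very small size. Two linear forms, reused at rapidly decreasing scales, tie these coordinates to the rotating vector. The third form drives them to zero one at a time.

### 4.1 The operator

Split $\mathbb N$ into consecutive blocks $I_1,I_2,\dots$ with $|I_i|=i^2+2$. Name the elements of $I_i$, in increasing order,
$$z(i,0),\ z(i,1),\ \dots,\ z(i,i^2),\ x(i).$$
Every $k\in I_i\cup I_{i+1}$ satisfies $k=i^3/3+O(i^2)$.

We work in $X=\ell^2(\bigcup_{i\ge i_0}I_i)$. **Throughout, $i_0$ is sufficiently large, and the constants in $O(\cdot)$ are absolute.** Put
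$$\sigma_k=e^{-k^2},\quad\delta_i=e^{-i^2},\quad\varepsilon_i=i^{-4},\quad\theta_i=\frac{\pi}{2i^2},\quad\gamma_{i,j}=(\cos j\theta_i,\ \sin j\theta_i).$$
Let $o_i=(1,0)$ for even $i$ and $o_i=(0,1)$ for odd $i$. Define $D_i:\mathbb R^2\to\mathbb R^2$ by
$$D_i(y_1,y_2)=\delta_iy_1o_i+\delta_{i+1}y_2o_{i+1}.$$
Define $B:X\to\mathbb R^2$ and $A:X\to\mathbb R^3$ by
$$Be_{x(i)}=\delta_io_i,\qquad Be_{z(i,j)}=-\varepsilon_i^{-1}D_i\gamma_{i,j},\qquad Au=(\langle\sigma,u\rangle,\ Bu).$$
The columns of $B$ in block $I_i$ have norm at most $i^4\delta_i$. So $A$ and $B$ are bounded, and their norms tend to zero as $i_0\to\infty$. In particular $\|B\|\le1$.

### 4.2 One phase

A *phase* is a pair $(i,j)$ with $i\ge i_0$ and $0\le j<i^2$. Fix one, and write $\varepsilon,\theta,D,\gamma_l$ for $\varepsilon_i,\theta_i,D_i,\gamma_{i,l}$. Put $p=z(i,j)$. Call the four indices $p,\ p+1,\ x(i),\ x(i+1)$ *active*. Define
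$$d=\gamma_j-\cos\theta\,\gamma_{j+1}=\sin\theta\,\big(\sin(j+1)\theta,\,-\cos(j+1)\theta\big).$$
Then
$$\|d\|\le1,\qquad d_2\le0,\qquad\langle d,\gamma_l\rangle=\sin\theta\,\sin\big((j+1-l)\theta\big).\tag{5}$$

Put
$$\omega=\frac{\sigma_p^2\varepsilon^2}{\sin^2\theta},\qquad\Lambda=\|D^{-1}\|=e^{(i+1)^2}.$$
Since $i^{-2}\le\sin\theta\le1$, we have $i^{-8}\sigma_p^2\le\omega\le\sigma_p^2$. Also $p\sim i^3/3$ and $\sigma_{p+1}/\sigma_p=e^{-2p-1}$. Hence
$$\omega\Lambda^2\le i^{-7},\qquad\sigma_p^3\le\sigma_p\sigma_{p+1}\le\varepsilon^2\omega,\qquad\omega\Lambda\le\varepsilon\sigma_{p-1}\sigma_p.\tag{6}$$

For $t\in[\varepsilon/2,1-\varepsilon]$ let
$$\xi(t)=t\gamma_j+(1-t)\cos\theta\,\gamma_{j+1}=\cos\theta\,\gamma_{j+1}+td.$$
Define $V=V(t)\in X$, supported on the active indices, by
$$V_p=\varepsilon t,\qquad V_{p+1}=\varepsilon(1-t)\cos\theta,\qquad(V_{x(i)},V_{x(i+1)})=\xi(t)+\omega t(D^*D)^{-1}d.$$
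We have $\xi_1(t)\ge t\sin\theta$ and $\xi_2(t)\ge(1-t)\cos\theta\sin\theta$, and both bounds are at least $i^{-6}/2$. By (6), the correction term has norm at most $i^{-7}$. So all entries of $V(t)$ lie in $[0,2]$, and
$$V(t)=\xi_1(t)e_{x(i)}+\xi_2(t)e_{x(i+1)}+O(\varepsilon).\tag{7}$$

The coordinates $p$ and $p+1$ contribute $-D\xi(t)$ to $BV(t)$. Therefore
$$BV(t)=\omega t\,b,\qquad b:=(D^*)^{-1}d=\frac{d_1}{\delta_i}o_i+\frac{d_2}{\delta_{i+1}}o_{i+1},\qquad\|b\|\le\Lambda.\tag{8}$$
The number $\rho=\langle\sigma,V(t)\rangle$ satisfies
$$\sigma_p\varepsilon t\le\rho\le\sigma_p\varepsilon t+6\sigma_{p+1}\le2\sigma_p.\tag{9}$$

**Lemma 7.** *For $t\in[\varepsilon,1-\varepsilon]$ and $t'=(1-\omega)t$,*
$$V(t)-A^*AV(t)=V(t')-\nu+r,$$
*where $\|r\|=O(\varepsilon\omega t)$, the vector $\nu$ vanishes at the active indices, and $0\le\nu_k\le\sigma_k^{1.6}$ for all $k$.*

*Proof.* By (8),
$$g:=A^*AV(t)=\rho\sigma+\omega tG,\qquad G=B^*b.$$
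Set $\nu_k=(g_k)_+$ for inactive $k<x(i+1)$, and $\nu_k=0$ otherwise. This determines $r$. For inactive $k<x(i+1)$ we have $r_k=(-g_k)_+$, and for $k>x(i+1)$ we have $r_k=-g_k$.

By (6), (9) and $t\ge\varepsilon$, the restriction of $\rho\sigma$ to $\{k>p\}$ has norm $O(\sigma_p\sigma_{p+1})=O(\varepsilon\omega t)$. We estimate the other contributions to $r$ in six cases.

1. *$k<p$.* By (6), (8) and (9), $g_k\ge\sigma_{p-1}\sigma_p\varepsilon t-\omega t\Lambda\ge0$. So $r_k=0$.

2. *$k=p$ or $p+1$.* By (5), $G_p=-\sin^2\theta/\varepsilon$ and $G_{p+1}=0$. The definition of $\omega$ gives
$$g_p=\sigma_p(\rho-\sigma_p\varepsilon t)=O(\sigma_p\sigma_{p+1})=O(\varepsilon\omega t).$$
Also $|V(t)_k-V(t')_k|\le\varepsilon\omega t$.

3. *$k=x(i)$ or $x(i+1)$.* On this pair, $G=D^*b=d$ and
$$V(t)-\omega td-V(t')=\omega^2t(D^*D)^{-1}d.$$
By (6), this has norm at most $\varepsilon\omega t$.

4. *$k=z(i,l)$ with $l\ge j+2$.* By (5), $G_k=-\langle\gamma_l,d\rangle/\varepsilon\ge0$. So $r_k=0$.

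5. *$k=z(i+1,l)$.* Write $\gamma_{i+1,l}=(y_1,y_2)\in[0,1]^2$. Since $o_{i+2}=o_i$ and $d_2\le0$,
$$G_k=-\frac1{\varepsilon_{i+1}}\Big(y_1d_2+y_2d_1\frac{\delta_{i+2}}{\delta_i}\Big)\ge-(i+1)^4e^{-4i-4}.$$
There are $O(i^2)$ such indices, so the negative parts of these $G_k$ sum to $O(\varepsilon)$.

6. *$k>x(i+1)$.* Summing over these indices,
$$\sum_k|G_k|\le\Lambda\sum_{m\ge i+2}(m^2+2)m^4e^{-m^2}=O(i^6e^{-2i})=O(\varepsilon).$$

This proves $\|r\|=O(\varepsilon\omega t)$.

It remains to bound $\nu$. If $k<x(i+1)$, then $k\le p+O(i^2)$, so $\sigma_p\le\sigma_k^{0.9}$. Also $\Lambda\le\sigma_p^{-0.1}$. Hence
$$\nu_k\le2\sigma_p\sigma_k+\sigma_p^2\Lambda\le2\sigma_k^{1.9}+\sigma_k^{1.71}\le\sigma_k^{1.6}.\qquad∎$$

### 4.3 Joining the phases

**Lemma 8.** *Let $T$ be a nonexpansive self-map of a Hilbert space containing $X$. Suppose that in every phase*
$$\|TV(t)-V((1-\omega)t)\|=O(\varepsilon\omega t)\qquad(\varepsilon\le t\le1-\varepsilon).\tag{10}$$
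*Then $\|T^ne_{x(i_0)}\|\ge1-O(1/i_0)$ for all $n$.*

*Proof.* In each phase put $t_l=(1-\varepsilon)(1-\omega)^l$ for $l\ge0$, and list the finitely many vectors $V(t_l)$ with $t_l\ge\varepsilon$. Concatenate these lists, in lexicographic order of the phases, into a sequence $W_0,W_1,\dots$.

Since $\sum_l\omega t_l\le1$, the errors (10) within one phase sum to $O(\varepsilon)$.

The first unlisted parameter $t_l$ lies in $[\varepsilon/2,\varepsilon)$. By (7) and $1-\cos\theta=O(\varepsilon)$, the corresponding $V(t_l)$ is within $O(\varepsilon)$ of
$$\cos\big((j+1)\theta\big)e_{x(i)}+\sin\big((j+1)\theta\big)e_{x(i+1)}.$$
So is the first vector of the next phase. This remains true when $j+1=i^2$, since the displayed vector is then $e_{x(i+1)}$.

There are $i^2$ phases for each $i$. Consequently
$$\sum_n\|TW_n-W_{n+1}\|=O\Big(\sum_{i\ge i_0}i^2\varepsilon_i\Big)=O(1/i_0).$$
Also $\|W_0-e_{x(i_0)}\|=O(\varepsilon_{i_0})$. Since $T$ is nonexpansive, induction gives $\|T^ne_{x(i_0)}-W_n\|=O(1/i_0)$ uniformly in $n$.

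Finally, $d\perp\gamma_{j+1}$ gives $\|\xi(t)\|\ge\cos\theta$. By (7), $\|W_n\|\ge1-O(\varepsilon_{i_0})$. ∎

## 5. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** Choose $c>0$ with $\alpha_{l+1}\ge c\alpha_l$ for all $l$. Let $\phi(k)$ be the least $l$ with $\alpha_l\le\sigma_k^{3/2}$, and put $\beta_k=\alpha_{\phi(k)}$. For large $k$,
$$\sigma_{k+1}^{3/2}\le c\,\sigma_k^{3/2}<\beta_k\le\sigma_k^{3/2}.$$
So for large $i_0$, the map $\phi$ is injective on the index set of $X$. We use it to identify $X$ with a coordinate subspace of $\ell^2$, on which the weights are $\beta_k$.

Define $a\in X$ by $a_k=\beta_k-\sigma_k^3$. For large $i_0$ we have $\sigma_k^{1.6}\le a_k<\beta_k$. Set
$$Ku=(Au,\langle a,u\rangle)\ \text{ for }u\in X,\qquad K=0\ \text{ on }X^\perp,\qquad f=(0,0,0,1).$$
Then $\|K\|<1$ for large $i_0$. Moreover $K^*f=a$, so $|(K^*f)_l|<\alpha_l$ for every $l$. Since
$$F(u)-F(0)=\tfrac12\|Ku\|^2+\sum_l\big(\alpha_l|u_l|-(K^*f)_lu_l\big),$$
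the unique minimizer is $0$, and it has a strict sparsity pattern.

Let $T$ be the step (1) with $s_n=1$. It is nonexpansive and maps $X$ into $X$. In a given phase put $\tau=\langle a,V(t)\rangle$, so that $0\le\tau\le8\sigma_p^{3/2}\le1$. By Lemma 7,
$$TV(t)=S_\beta\big(V(t')-\nu+(1-\tau)a+r\big).$$
Deleting $r$ changes the result by at most $\|r\|$. After this deletion there are two cases.

* At an inactive index, the argument of $S_\beta$ is $-\nu_k+(1-\tau)a_k\in[-\beta_k,\beta_k]$. The result is $0=V(t')_k$.
* At an active index, the argument is $V(t')_k+\beta_k-(\sigma_k^3+\tau a_k)$. Since $V(t')_k\ge0$ and $k\ge p$, the result is $V(t')_k+O(\sigma_p^3)$.

By (6), $\sigma_p^3\le\varepsilon\omega t$. So (10) holds, and Lemma 8 gives $\|u^n\|\ge1-\eta$ for $u^0=e_{x(i_0)}$ and large $i_0$. Weak convergence to the unique minimizer is one of the standard facts in Section 1.

For the injective version, choose $\zeta_l\in(0,\frac12]$ with $\zeta_l\to0$ and $\zeta_{\phi(k)}=\sigma_k^{3/2}$ for the indices $k$ of $X$. Replace $K$ by
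$$u\mapsto\big(Ku,(\zeta_lu_l)_l\big)\in\mathbb R^4\oplus\ell^2,$$
and $f$ by $(f,0)$. This operator is compact and injective, and has norm less than one for large $i_0$. The vector $K^*f$ is unchanged, and $K^*KV(t)$ changes by $O(\sigma_p^3)$. The same proof applies. ∎

**Proof of Theorem 3.** Let $q_1,q_2,q_3$ be the columns of an orthogonal matrix with first row $(1,1,1)/\sqrt3$. Put $c_l=(I-AA^*)^{1/2}q_l$. Since $\|A\|\to0$ as $i_0\to\infty$, we may assume that each $c_l$ has first entry at least $1/2$ and norm at most one.

On $X\oplus\mathbb R^3$, which is $\ell^2$ after relabelling the coordinates, define
$$\tilde A(u,y)=Au+\sum_{l=1}^3y_lc_l,\qquad Z=\ker\tilde A.$$
Then $\tilde A\tilde A^*=AA^*+(I-AA^*)=I$. So $Z$ has codimension three, and $P_Z=I-\tilde A^*\tilde A$. Every column of $\tilde A$ has a positive first entry, so $Z\cap\ell^2_+=\{0\}$.

In any phase, (6), (8) and (9) give
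$$\langle c_l,AV(t)\rangle\ge\tfrac12\rho-\omega t\Lambda\ge\sigma_p\varepsilon t\,\big(\tfrac12-\sigma_{p-1}\big)\ge0.$$
By Lemma 7,
$$P_Z(V(t),0)=\Big(V(t')-\nu+r,\ \big(-\langle c_l,AV(t)\rangle\big)_{l=1}^3\Big).$$
The vectors $V(t')$ and $\nu$ are nonnegative and have disjoint supports. So the positive part of the right side is within $\|r\|$ of $(V(t'),0)$. Thus the nonexpansive map $T=P_{\ell^2_+}P_Z$ satisfies (10), and Lemma 8 with large $i_0$ completes the proof. ∎
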